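# A majority argument for the reduction phenomenon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Altenberg proved that, for a resolvent positive operator $A$ and a bounded real multiplication operator $V$, the spectral bound $s(mA+V)$ is convex in $m>0$ with slope at most $s(A)$. He proved the same for the growth bound. His proof rests on Kato's convexity theorem, which in turn rests on Kato's theory of superconvex operator families. We give a short direct proof. The key step is to expand a product into words in two positive operators and ask which letter is in the majority.

## 1. The theorem

Let $X$ be a real Banach space ordered by a closed, normal, generating cone. Spectra are taken in the complexification. Examples are $C(S)$, $L^p(S)$ and intersections of two weighted $L^p$-spaces, which are the spaces considered in [1].

For bounded operators, $S\le T$ means that $T-S$ preserves the cone. We identify a scalar $c$ with $cI$. Call a bounded operator $V$ a *multiplier* if $-M\le V\le M$ for some number $M>0$. Every bounded real multiplication operator is a multiplier.

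A closed operator $B$ is *resolvent positive* if $R(c,B)=(c-B)^{-1}$ exists and is positive for all large real $c$. Its domain need not be dense. Its spectral bound is
$$s(B)=\sup\{\operatorname{Re}z: z\in\sigma(B)\},\qquad \sup\emptyset=-\infty .$$
If $B$ generates a $C_0$-semigroup, its growth bound is $\omega(B)=\lim_{t\to\infty}t^{-1}\log\|e^{tB}\|$.

**Theorem.** *Let $A$ be resolvent positive and let $V$ be a multiplier. Let $\gamma=s$, or let $\gamma=\omega$ if $A$ generates a $C_0$-semigroup. Put $f(m)=\gamma(mA+V)$ for $m>0$. If $\gamma(A)=-\infty$, then $f\equiv-\infty$. Otherwise $f$ is finite, and:*

1. *$f$ is convex.*
2. *For each $m>0$, either $f(m+d)<f(m)+d\,\gamma(A)$ for all $d>0$, or $f(m+d)=f(m)+d\,\gamma(A)$ for all $d>0$.*
3. *$f$ is non-increasing if $\gamma(A)=0$, and strictly decreasing if $\gamma(A)<0$.*
4. *$f'(m)\le\gamma(A)$ wherever the derivative exists.*

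On the spaces listed above, this is the "generalized Karlin's theorem" of Altenberg [1]. The degenerate case $\gamma(A)=-\infty$, where strict decrease is impossible, is tacitly excluded there.

## 2. Earlier proofs and what is new

**Matrices.** Karlin [8] proved the original reduction theorem using the Donsker–Varadhan formula. Other proofs are due to Kirkland, Li and Schreiber [11], and to Chen, Shi, Shuai and Wu [4], who give one by the matrix-tree theorem and one by the Collatz–Wielandt formula. Cohen [5] derived convexity of the spectral bound in the diagonal from Kingman's log-convexity theorem [10] and Trotter's product formula. Friedland [7] and Nussbaum [12] gave other proofs, with equality conditions. These results do not cover general resolvent positive operators, which need not have eigenvectors or generate semigroups.

**Operators.** The only earlier proof of the full theorem that I know has three stages, as described in [1].

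- Kato [9] extends Kingman's theorem to "superconvex" families of positive operators.
- From this he deduces that $s(A+V)$ and $\omega(A+V)$ are convex in $V$.
- Altenberg transfers the convexity to $m$ by a "dual convexity" lemma.

A delicate point in the first stage is to find a notion of log-convexity that survives operator products. Schep [13] later announced that weak log-convexity does so on Banach lattices.

**What is new.** We replace the superconvexity theory by one elementary inequality, the Lemma in Section 3. It treats $s$ and $\omega$ alike. The proof assumes none of the theorems of Kingman, Cohen, Kato or Altenberg. It uses no log-convex families, Hölder inequality, Trotter formula, variational formula or Perron–Frobenius theory.

Kato's convexity theorem is obtained along the way. Since elements of $X$ are never treated as functions, both theorems come out for all the ordered spaces and multipliers of Section 1.

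**Background used.** Besides the Neumann series and Gelfand's formula for the spectral radius $r$, we need three textbook facts. The third is needed only for $\omega$.

**(F1)** There is a constant $C$ such that $0\le S\le T$ implies $\|S\|\le C\|T\|$. This holds because the cone is normal and generating. On the function spaces above it is immediate from $|Su|\le T|u|$.

**(F2)** $r(R(c,B))=1/\operatorname{dist}(c,\sigma(B))$, with $1/\infty=0$ [6, §IV.1].

**(F3)** Let $B$ generate a $C_0$-semigroup $T(t)$. If $B$ is resolvent positive, then $T(t)\ge0$, since $T(t)$ is the strong limit of $(\frac ntR(\frac nt,B))^n$. For bounded $W$, the operator $B+W$ generates the semigroup given by the Dyson–Phillips series
$$e^{t(B+W)}=T(t)+\sum_{n\ge1}\int T(t_0)\,W\,T(t_1)\cdots W\,T(t_n)\,dt_1\cdots dt_n .$$
The integrals are strong integrals over $t_1,\dots,t_n\ge0$ with $t_0:=t-t_1-\dots-t_n\ge0$ [6, §§III.1, III.5].

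## 3. The majority inequality

**Lemma.** *Let $-1\le V\le1$ and $0\le a,b\le h<c$, and put $\kappa=\sqrt{c^2-h^2}$. Given positive operators $T_0,\dots,T_n$, write $\Pi(W)=T_0WT_1\cdots WT_n$. Then*
$$\Pi(\kappa)\ \le\ \Pi(c+aV)+\Pi(c-bV).$$

*Proof.* The operators $P=(1+V)/2$ and $Q=(1-V)/2$ are positive, and
$$\kappa=\kappa P+\kappa Q,\qquad c+xV=(c+x)P+(c-x)Q .$$
Expand the three products into the $2^n$ words $T_0L_1T_1\cdots L_nT_n$ with $L_i\in\{P,Q\}$. Each word is a positive operator. A word with $j$ letters $P$ and $k=n-j$ letters $Q$ has coefficient $\kappa^n$ on the left, and coefficient
$$(c+a)^j(c-a)^k+(c-b)^j(c+b)^k$$
on the right. Both summands are positive. If $j\ge k$, the first is at least $(c^2-a^2)^{n/2}\ge\kappa^n$. If $k\ge j$, the second is at least $(c^2-b^2)^{n/2}\ge\kappa^n$. ∎

## 4. A maximum principle

**Proposition.** *Let $B$ be resolvent positive and let $V$ be a multiplier. Then $s(B)<\infty$, and $B+xV$ is resolvent positive for every real $x$. Moreover, for all $a,b\ge0$,*
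$$\gamma(B)\le\max\{\gamma(B+aV),\ \gamma(B-bV)\}. \tag{1}$$
*This holds for $\gamma=s$, and also for $\gamma=\omega$ if $B$ generates a $C_0$-semigroup.*

*Proof.* By rescaling we may assume $-1\le V\le1$. Put $h=\max(a,b)$, and put $\kappa=\sqrt{c^2-h^2}$ for $c>h$.

**Step 1.** *If $\lambda$ is real and $G_x=R(\lambda,B+xV)$ exists and is positive for both $x=a$ and $x=-b$, then $s(B)\le\lambda$.*

Replacing $B$ by $B-\lambda$, we may assume $\lambda=0$. Take $c>h$ so large that $R=R(c,B)\ge0$. For $x\in\{a,-b\}$, both terms on the right of the resolvent identity
$$G_x=R+R(c+xV)G_x$$
are positive. By induction, $G_x\ge(R(c+xV))^nR$ for all $n\ge0$. The Lemma, with every $T_i=R$, now gives
$$0\le\kappa^nR^{n+1}\le G_a+G_{-b}\qquad\text{for all }n .$$
So $r(R)\le1/\kappa$ by (F1). By (F2), every $z\in\sigma(B)$ satisfies $|c-z|^2\ge c^2-h^2$, that is,
$$2c\operatorname{Re}z\le|z|^2+h^2 .$$
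Letting $c\to\infty$ gives $\operatorname{Re}z\le0$, as required.

The case $a=b=0$ shows that $s(B)<\infty$.

**Step 2.** *If $\lambda>s(B)+|x|$, then $R(\lambda,B+xV)$ exists and is positive.*

Take $c\ge\lambda+|x|$ so large that $R=R(c,B)\ge0$. Put $W=c-\lambda+xV$ and $\mu=c-\lambda+|x|$. Then $0\le W\le\mu$, so $0\le(WR)^n\le\mu^nR^n$. Since $\mu<c-s(B)$, facts (F1) and (F2) give $r(WR)\le\mu\,r(R)<1$. Hence
$$\lambda-B-xV=(1-WR)(c-B)$$
has the positive inverse $R\sum_{n\ge0}(WR)^n$.

**The spectral bound.** Step 2 shows that each $B+xV$ is resolvent positive. Its case $x=0$ shows that any resolvent positive operator has a positive resolvent at every real point above its spectral bound. So Step 1 applies to every $\lambda>\max\{s(B+aV),s(B-bV)\}$. This proves (1) for $s$.

**The growth bound.** Apply the Lemma, with $T_i=e^{t_iB}$, to each term of the series in (F3). This gives
$$0\le e^{t(B+\kappa)}\le e^{t(B+c+aV)}+e^{t(B+c-bV)} .$$
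By (F1),
$$\omega(B)+\kappa\le c+\max\{\omega(B+aV),\ \omega(B-bV)\}.$$
Since $c-\kappa\to0$ as $c\to\infty$, this proves (1) for $\omega$. ∎

## 5. Proof of the Theorem

Directly from the definitions, $\gamma(mB+\tau)=m\gamma(B)+\tau$ for $m>0$ and real $\tau$.

**Convexity in the multiplier.** Put $\varphi(x)=\gamma(A+xV)\in[-\infty,\infty)$. Let $a,b>0$, and take real numbers $p\ge\varphi(x+a)$ and $q\ge\varphi(x-b)$. Apply (1) to the operator $B=A+xV$ and the multiplier $V+\tau$, where $\tau=(q-p)/(a+b)$. We get
$$\varphi(x)\le\max\{p+a\tau,\ q-b\tau\}=\frac{bp+aq}{a+b}.$$
If $\varphi$ equals $-\infty$ at some point, then letting $p$ or $q$ tend to $-\infty$ shows that $\varphi\equiv-\infty$. Otherwise $\varphi$ is finite and convex. As $A$ and $V$ are arbitrary, this is Kato's theorem.

Since $\varphi(0)=\gamma(A)$ and $f(m)=m\varphi(1/m)$, the assertions about finiteness follow. From now on assume that $\varphi$ is finite.

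**Items 1, 3 and 4.** For $m>0$ and real $y$, put $F(m,y)=\gamma(mA+yV)=m\varphi(y/m)$. The number $(y_1+y_2)/(m_1+m_2)$ is the average of the numbers $y_i/m_i$ with weights $m_i/(m_1+m_2)$. Convexity of $\varphi$ therefore gives
$$F(m_1+m_2,\,y_1+y_2)\le F(m_1,y_1)+F(m_2,y_2).$$
As $F$ is also positively homogeneous, it is convex, and hence so is $f=F(\cdot,1)$. This is item 1. Taking the points $(m,1)$ and $(d,0)$ gives
$$f(m+d)\le f(m)+d\,\gamma(A)\qquad(m,d>0), \tag{2}$$
which implies items 3 and 4.

**Item 2.** The function $g(m)=f(m)-m\gamma(A)$ is convex, and it is non-increasing by (2). Suppose equality holds in (2) for some $d=d_0>0$. Then $g$ is constant on $[m,m+d_0]$. By convexity it cannot decrease afterwards, so it is constant on $[m,\infty)$. Thus equality holds in (2) for every $d>0$. ∎

## 6. Sources of the ideas

Expanding a product into positive terms and comparing them one at a time goes back to Kingman [10]. The Lemma is also related to the classical proof that the domain of convergence of a double power series is logarithmically convex. The point here is that the splitting $1=P+Q$ gives a finite expansion with scalar coefficients in any ordered space, without matrix entries, kernels or approximation.

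Step 2 and the case $a=b=0$ of Step 1 are standard facts about resolvent positive operators (see [2] and [3, §3.11]), proved above for completeness. Tilting by a scalar to pass from a maximum principle to convexity is a classical device. The passage from $\varphi$ to $F$ is the perspective construction of convex analysis, which is the idea of Altenberg's dual convexity lemma.
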